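\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fE}{\mathfrak{E}}
\DeclareMathOperator{\meas}{meas}

\title{Sharp bounds for the additive energies of higher convex sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P55, 11B30, 11L07}

\begin{document}

\begin{abstract}
Let $k\ge 2$, and let $a_1,\ldots,a_N$ be real numbers whose $k$-th differences are positive. We prove that the equation
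$$a_{n_1}+\cdots+a_{n_s}=a_{n_{s+1}}+\cdots+a_{n_{2s}}$$
has $O_k(N^{2s-k})$ solutions as soon as $s\ge 6k^3$, or $s\ge5$ when $k=2$. The $k$-th powers show that this order of magnitude is best possible. For $k\ge 3$, earlier bounds exceeded it by a power of $N$ for every $s$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

For a real sequence $\ba=(a_1,\ldots,a_N)$, we put
$$\Delta a_n:=a_{n+1}-a_n\quad\text{and}\quad \Delta^{j+1}a_n:=\Delta^ja_{n+1}-\Delta^ja_n.$$
Its $s$-fold additive energy is
$$E_s(\ba):=\#\{(n_1,\ldots,n_{2s})\;:\;a_{n_1}+\cdots+a_{n_s}=a_{n_{s+1}}+\cdots+a_{n_{2s}}\}.$$
We also write $A:=\{a_1,\ldots,a_N\}$, and $sA$ for the set of sums of $s$ elements of $A$.

\medskip

The classical example is $a_n=n^k$. Here $|sA|\le sN^k$, so that $E_s(\ba)\ge N^{2s-k}/s$ by Cauchy's inequality. The matching upper bound
\begin{equation}\label{eq:goal}
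E_s(\ba)\ll N^{2s-k}
\end{equation}
is the basic estimate in Waring's problem. It holds for $s>2^{k-1}$ by the work of Hua \cite{Hua}, and for $s>k(k+1)/2$ by the sharp form of Vinogradov's mean value theorem \cite{BDG,Woo16,Woo19}.

It has long been a question how much of this is due to convexity alone. Suppose first that $\ba$ is increasing and $\Delta^2a_n>0$. Elekes, Nathanson and Ruzsa \cite{ENR} showed that $|sA|\gg_s N^{2-2^{1-s}}$. Konyagin and, independently, Garaev \cite{Gar} obtained $E_2(\ba)\ll N^{5/2}$, and Iosevich, Konyagin, Rudnev and Ten \cite{IKRT} proved that
$$E_s(\ba)\ll_s N^{2s-2+2^{1-s}}.$$
Recently, Cushman, Demeter and Wu \cite{CDW} found a nearly optimal bound for the three-fold energy of points on a convex curve. It gives
\begin{equation}\label{eq:CDW}
E_s(\ba)\ll_\varepsilon N^{2s-2+\varepsilon}\qquad(s\ge3).
\end{equation}

A saving of more than $N^2$ needs more convexity. The set $A$ is called $(k-1)$-convex if $\Delta^ja_n>0$ for $j=1,\ldots,k$. For such sets, Hanson, Roche-Newton and Rudnev \cite{HRR} established that
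\begin{equation}\label{eq:HRR}
\big|2^{k-1}A-(2^{k-1}-1)A\big|\gg_k N^k.
\end{equation}
Bradshaw, Hanson and Rudnev \cite{BHR} then proved that
$$E_s(\ba)\ll_k N^{2s-k+\alpha_k}\qquad(s\ge 2^{k-1})$$
with $1/2\le\alpha_k\le2$. For large $s$, Mudgal \cite{Mud} improved this to
$$E_s(\ba)\ll_{s,k} N^{2s-k+(4k-4)s^{-\eta_k}}$$
with some $\eta_k>0$. The excess in the exponent tends to zero as $s$ grows, but it is positive for every $s$.

\medskip

These results leave open whether \eqref{eq:goal} holds for all $(k-1)$-convex sets with some finite $s$. In this paper we show that it does. Moreover, the number of variables is polynomial in $k$, and only the $k$-th difference has to be positive.

\subsection{Notation and main result}

The integer $k\ge2$ is fixed throughout. The constants implied by $\ll$, $\gg$ and $O$ depend only on $k$, unless we say otherwise. We write $e(x):=e^{2\pi ix}$, and $\meas$ for Lebesgue measure. Let
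$$S(\theta):=\sum_{n=1}^Ne(\theta a_n)$$
and
$$s_k:=\begin{cases}5&\text{if $k=2$},\\ 6k^3&\text{if $k\ge3$}.\end{cases}$$

\begin{theorem}\label{th:main}
Let $\lambda>0$. If the real numbers $a_1,\ldots,a_N$ satisfy
\begin{equation}\label{eq:hyp}
\Delta^ka_n\ge\lambda\qquad(1\le n\le N-k),
\end{equation}
then for every $s\ge s_k$ we have
\begin{equation}\label{eq:main}
\lambda\int_0^{1/\lambda}|S(\theta)|^{2s}\,d\theta\ll N^{2s-k}.
\end{equation}
In particular, $E_s(\ba)\ll N^{2s-k}$ for every sequence with positive $k$-th differences and every integer $s\ge s_k$.
\end{theorem}

\begin{remark}
The order $N^{2s-k}$ is attained by $a_n=n^k$. We do not determine the least admissible $s$, which is at least $k$ because $E_s(\ba)\ge N^s$. When $k=2$, the theorem removes the $\varepsilon$ from \eqref{eq:CDW} for $s\ge5$, but it does not cover $s=3,4$. The papers \cite{BHR,HRR,Mud} also treat images of sets of small doubling under convex functions, which we do not consider.
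\end{remark}

\section{Applications of the main result}

We begin with three consequences of \eqref{eq:main}. The first contains the last assertion of Theorem \ref{th:main}. Our proofs of the other two rely on the absence of any factor $N^\varepsilon$ in \eqref{eq:main}.

\subsection{Diophantine inequalities and sumsets}

\begin{corollary}\label{cor:energy}
Assume \eqref{eq:hyp}. For an integer $s\ge s_k$ and a real $X\ge0$, the inequality
$$|a_{n_1}+\cdots+a_{n_s}-a_{n_{s+1}}-\cdots-a_{n_{2s}}|\le X$$
has $O\big((1+X/\lambda)N^{2s-k}\big)$ solutions. Also, $|s_kA|\gg N^k$.
\end{corollary}

\begin{proof}
By scaling we may take $\lambda=1$. The Fourier transform of the function $w(\theta)=\max(0,1-2|\theta|)$ is nonnegative, and it is $\gg1$ on $[-1,1]$. Hence the number of tuples for which the signed sum lies within $1$ of a given real $x$ is
$$\ll\int_{\mathbb{R}}|S(\theta)|^{2s}e(-\theta x)w(\theta)\,d\theta\ll N^{2s-k}.$$
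Covering $[-X,X]$ by unit intervals gives the first claim. The second follows from $|sA|\,E_s(\ba)\ge N^{2s}$.
\end{proof}

Thus the $2^k-1$ summands in \eqref{eq:HRR} can be replaced by $6k^3$, and no subtraction is needed. For a convex set we obtain $|5A|\gg N^2$.

\subsection{A Hilbert--Waring theorem}

The next statement contains Hilbert's theorem on sums of $k$-th powers, but its hypotheses involve no arithmetic structure apart from a necessary coprimality condition.

\begin{corollary}
Let $0<\alpha\le k$ and $c,C>0$. Let $(a_n)_{n\ge1}$ be a real sequence with
$$\Delta^ka_n\ge cn^{\alpha-k}\quad\text{and}\quad 0\le a_n\le Cn^\alpha\qquad(n\ge1).$$
If the differences $\lfloor a_m\rfloor-\lfloor a_n\rfloor$ have greatest common divisor $1$, then there is an integer $g$ such that every large integer is a sum of $g$ numbers $\lfloor a_n\rfloor$.
\end{corollary}

\begin{proof}
Here the constants may also depend on $\alpha$, $c$ and $C$. Let $s=s_k$ and $\mathcal{A}=\{\lfloor a_n\rfloor:n\ge1\}$. Corollary \ref{cor:energy}, with $\lambda=cN^{\alpha-k}$ and $X=s$, shows that $(\lfloor a_n\rfloor)_{n\le N}$ has $s$-fold energy $O(N^{2s-\alpha})$. Hence $s\mathcal{A}$ has $\gg N^\alpha$ elements in $[0,sCN^\alpha]$, and so it has positive lower density.

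Put $\mathcal{B}=\mathcal{A}-\min\mathcal{A}$. Since $0\in\mathcal{B}$ and $\gcd\mathcal{B}=1$, some $h\mathcal{B}$ contains two consecutive integers $m$ and $m+1$. The set $\mathcal{C}=\{0,1\}\cup s\mathcal{B}$ has positive Schnirelmann density. By Schnirelmann's theorem \cite{Sch}, some $h'\mathcal{C}$ therefore contains every nonnegative integer. As $m+\mathcal{C}\subset(h+s)\mathcal{B}$, we may take $g=h'(h+s)$.
\end{proof}

\subsection{The Littlewood--Offord problem}

The number of subsets of $\{1,\ldots,N\}$ over which $\ba$ has a given sum is $O(2^NN^{-1/2})$ when the $a_n$ are positive (Erd\H{o}s \cite{Erd}). It is $O(2^NN^{-3/2})$ when they are distinct (S\'ark\"ozy and Szemer\'edi \cite{SS}). The pattern continues.

\begin{corollary}
If $\ba$ has positive $k$-th differences, then every coefficient of $\prod_{n=1}^N(1+q^{a_n})$ is $O(2^NN^{-k-1/2})$.
\end{corollary}

Chebyshev's inequality shows that this is sharp for $a_n=n^k$.

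\begin{proof}
We follow the argument of Hal\'asz \cite{Hal}. Fix an exponent $x$. The relations $\sum_{n\in I}a_n=x$ that hold define a rational subspace of $\mathbb{R}^{N+1}$, and the hypothesis is an open condition. Hence we may assume that $x$ and the $a_n$ are integers, so that $\Delta^ka_n\ge1$.

Let $\|\cdot\|$ be the distance to the nearest integer, and put
$$T_t=\Big\{\theta\in\mathbb{R}/\mathbb{Z}\;:\;\sum_n\|\theta a_n\|^2\le t\Big\}.$$
Since $|\cos\pi y|\le\exp(-2\|y\|^2)$, the coefficient of $q^x$ is at most
\begin{equation}\label{eq:halasz}
2^N\int_0^1\prod_n|\cos\pi\theta a_n|\,d\theta\le 2^N\int_0^\infty2e^{-2t}\meas(T_t)\,dt.
\end{equation}
On $T_{N/40}$ we have $\Re S(\theta)\ge N-2\pi^2N/40>N/2$. Thus \eqref{eq:main} gives $\meas(T_{N/40})\ll N^{-k}$, and we may take $N$ so large that this measure is less than $1$.

For nonempty compact sets $U,V\subset\mathbb{R}/\mathbb{Z}$, one has $\meas(U+V)\ge\min(1,\meas U+\meas V)$; see \cite{Kne}. Also, the $m$-fold sumset of $T_t$ lies in $T_{m^2t}$. Taking $m=\lfloor\sqrt{N/(40t)}\rfloor$, we get
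$$\meas(T_t)\ll (t/N)^{1/2}N^{-k}\qquad(0<t\le N/40).$$
Hence \eqref{eq:halasz} is $\ll2^N(N^{-k-1/2}+e^{-N/20})$.
\end{proof}

\section{Vinogradov's system, splines and chains}

This section lists the known results used in the proof of \eqref{eq:main}.

Let $d,W\ge1$ be integers and let $r=d(d+1)$. The sharp form of Vinogradov's mean value theorem is classical for $d\le2$. It is due to Wooley \cite{Woo16} for $d=3$, and to Bourgain, Demeter and Guth \cite{BDG} for $d\ge4$; see also \cite{Woo19}. It states that
\begin{equation}\label{eq:VMVT}
\int_{[0,1]^d}\Big|\sum_{0\le v<W}e(\alpha_1v+\cdots+\alpha_dv^d)\Big|^{r}\,d\boldsymbol{\alpha}\ll_{d,\varepsilon}W^{r/2+\varepsilon}.
\end{equation}
By orthogonality, the integral bounds the number of integer tuples $(v_1,\ldots,v_r)\in[0,W)^r$ whose power sums of degrees $1,\ldots,d$ take prescribed values.

\medskip

For $j\ge1$ and an integer $v$, put $B_j(v):=\binom{v-1}{j-1}$ if $v\ge1$, and $B_j(v):=0$ otherwise. Newton's formula with remainder reads
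\begin{equation}\label{eq:newton}
\varphi(x)=\sum_{i=0}^{j-1}\binom{x}{i}\Delta^i\varphi(0)+\sum_{t\ge0}B_j(x-t)\,\Delta^j\varphi(t)\qquad(x=0,1,2,\ldots).
\end{equation}
Only the terms with $t\le x-j$ occur in the second sum, and $\sum_{t\ge0}B_j(x-t)=\binom{x}{j}$.

\medskip

Let $y_+^\ell$ denote $y^\ell$ for $y>0$, and $0$ for $y\le0$. For $j\ge2$ and $\xi_1<\cdots<\xi_j$, let $D(\xi_1,\ldots,\xi_j;\xi)$ be the $j\times j$ determinant whose $i$-th column is
$$\big(1,\ \xi_i,\ \ldots,\ \xi_i^{j-2},\ (\xi_i-\xi)_+^{j-2}\big)^{\mathsf T}.$$
It equals the Vandermonde determinant of the $\xi_i$ times the divided difference of $(\,\cdot-\xi)_+^{j-2}$ at these points. Thus it is a positive multiple of the B-spline with knots $\xi_1,\ldots,\xi_j$. By a theorem of Curry and Schoenberg \cite{CS},
\begin{equation}\label{eq:spline}
D(\xi_1,\ldots,\xi_j;\xi)>0\qquad(\xi_1<\xi<\xi_j).
\end{equation}
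In this range $D$ is continuous in all of its arguments.

\medskip

Dilworth's theorem \cite{Dil} says that a finite partially ordered set whose antichains have at most $G$ elements can be partitioned into at most $G$ chains.

\medskip

Finally, let $J$ be a set of $L$ consecutive integers, let $|z_n|=1$ for $n\in J$, and let $1\le H\le L$ be an integer. Van der Corput's inequality \cite[Lemma 2.5]{GK} gives
\begin{equation}\label{eq:vdC}
\Big|\frac1L\sum_{n\in J}z_n\Big|^2\le\frac2H+\frac4H\sum_{h=1}^{H-1}\Big|\frac1L\sum_{n,\,n+h\in J}z_{n+h}\overline{z_n}\Big|.
\end{equation}

\section{Nested intervals and a selection lemma}

From now on, an interval is a finite set of consecutive integers unless it is called a real interval. Its length is its cardinality. We fix
$$K:=16k^2.$$
An interval $I$ whose length is divisible by $K$ splits into $K$ intervals of equal length, which we call its \emph{children}. Repeating this $\rho$ times gives its \emph{descendants} of depth $\rho$. The only descendant of depth $0$ is $I$ itself.

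For a real function $\varphi$ on $I$, put
$$Z(\varphi;I):=\frac1{|I|}\sum_{n\in I}e(\varphi(n)).$$
Let $\beta(\varphi;I)$ be the $2k$-th largest of the $K$ numbers $|Z(\varphi;I')|$, where $I'$ runs over the children of $I$. The following lemma is a version of the broad--narrow argument of Bourgain and Guth \cite{BG}.

\begin{lemma}\label{le:broad}
Let $0<\delta\le1$, and let $|I|$ be a power of $K$ exceeding $\delta^{-2}$. If $|Z(\varphi;I)|\ge\delta$, then $I$ has a descendant $I'$ of some depth $\rho$ such that
$$K^\rho\le\delta^{-2}\quad\text{and}\quad\beta(\varphi;I')\ge\tfrac12K^{\rho/2}\delta.$$
\end{lemma}

\begin{proof}
Suppose that a descendant $I'$ of depth $\rho$ satisfies $|Z(\varphi;I')|\ge\gamma:=K^{\rho/2}\delta$, as $I$ does for $\rho=0$. Then $\gamma\le1$. Hence $K^\rho\le\delta^{-2}<|I|$, and $I'$ has children. If $\beta(\varphi;I')\ge\gamma/2$, we stop. Otherwise, the child $I''$ with the largest value of $|Z|$ satisfies
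$$K\gamma\le2k\,|Z(\varphi;I'')|+K\gamma/2.$$
Thus $|Z(\varphi;I'')|\ge K\gamma/(4k)=K^{1/2}\gamma$, and we continue with $I''$. Since $\gamma$ never exceeds $1$, the process stops.
\end{proof}

\section{Some auxiliary results}

\subsection{A mean square bound}

\begin{lemma}\label{le:L2}
Let $\sigma_1,\ldots,\sigma_M$ be real numbers. If every real interval of length $1$ contains $\sigma_i$ for at most $\mu$ indices $i$, then
$$\int_0^1\Big|\sum_{i=1}^Me(\theta\sigma_i)\Big|^2d\theta\ll\mu M.$$
\end{lemma}

\begin{proof}
The function $\big(\sin(\pi\theta/2)/(\pi\theta/2)\big)^2$ is $\gg1$ on $[0,1]$. Its Fourier transform is bounded and vanishes outside $[-1/2,1/2]$. Insert it as a weight, integrate over $\mathbb{R}$, and expand the square.
\end{proof}

\subsection{Regular sequences}

We call $\ba$ \emph{regular} on an interval $I$ if the following two conditions hold. First, $\Delta^ka_n\ge1$ whenever $n,n+k\in I$. Second, for each $1\le j\le k-1$, the numbers $\Delta^ja_n$ with $n,n+j\in I$ are all nonnegative or all nonpositive. In this case $a_n$ is monotone on $I$, and so are $\Delta^ja_n$ and $|\Delta^ja_n|$ for $1\le j\le k-1$.

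\begin{lemma}\label{le:split}
If \eqref{eq:hyp} holds with $\lambda=1$, then $[1,N]$ can be partitioned into at most $2^{k-1}$ intervals on which $\ba$ is regular.
\end{lemma}

\begin{proof}
On an interval where $\Delta^{j+1}a_n$ keeps its sign, $\Delta^ja_n$ is monotone. So at most one cut makes $\Delta^ja_n$ keep its sign on each part. Do this for $j=k-1,\ldots,1$ in turn.
\end{proof}

The next lemma places differences of one order inside the gaps between differences of the preceding order. This ``squeezing'' idea is taken from Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS} and from \cite{HRR}.

\begin{lemma}\label{le:order}
Let $\ba$ be regular on $[1,N]$. Any $k$ disjoint subintervals of common length $L>k$ can be labelled $J_0,\ldots,J_{k-1}$ in such a way that the numbers
$$m_j:=\min\{|\Delta^ja_n|\;:\;n,n+j\in J_{j-1}\}\qquad(1\le j\le k)$$
satisfy $m_k\ge1$ and, for $1\le j\le k-1$,
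\begin{gather}
|\Delta^ja_n|\le m_j\quad\text{whenever } n,n+j\in J_j,\label{eq:m-upper}\\
(L-k)\,m_{j+1}\le m_j.\label{eq:m-decay}
\end{gather}
\end{lemma}

\begin{proof}
For $j=1,\ldots,k-1$ in turn, let $J_{j-1}$ be the rightmost unlabelled interval if $|\Delta^ja_n|$ is nondecreasing, and the leftmost one otherwise. The remaining interval is $J_{k-1}$. This gives \eqref{eq:m-upper}.

Along $J_j$, the sequence $\Delta^ja_n$ makes $L-j-1\ge L-k$ steps in one direction, each of size at least $m_{j+1}$. Its values have one sign and modulus at most $m_j$. This proves \eqref{eq:m-decay}.
\end{proof}

\section{Outline of the proof}

Our sequence has no arithmetic structure, so we cannot locate the points where $S(\theta)$ is large. We define the major arcs instead by
$$\fM(\delta):=\{\theta\in[0,1]\;:\;|S(\theta)|\ge\delta N\}$$
and bound their measure. We shall show that, for $\theta\in\fM(\delta)$ and each $j<k$, some exponential sum over positive combinations of $j$-th differences of $\ba$ is large. By Lemma \ref{le:order}, the product of these $k$ sums has about $N^k$ well separated frequencies, up to a power of $\delta$. Hence it can be large only on a small set.

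Applying \eqref{eq:vdC} repeatedly would produce such sums, at the price of a power of $\delta$ that is exponential in $j$. The use of Vinogradov's theorem in place of repeated differencing is classical; see Heath-Brown \cite{HB} for a $k$-th derivative test of this kind. Such tests approximate the phase by polynomials, and so they need an upper bound for its $k$-th derivative. We have no such bound, and we use the following inequality, which holds for every phase.

For integers $1\le j\le k-1$ and $H\ge1$, let $\cQ_j(H)$ be the finite set of functions $Q:\{0,\ldots,KH-1-j\}\to\mathbb{Z}_{\ge0}$ with
\begin{equation}\label{eq:mass}
H^{j-1}\le\sum_tQ(t)\le j^2(KH)^j.
\end{equation}

\begin{theorem}\label{th:diff}
There are a constant $C_0=C_0(k)$ and weights $\omega_{j,H}(Q)\ge0$ on $\cQ_j(H)$, with $\sum_Q\omega_{j,H}(Q)\ll1$, such that every real function $\varphi$ on $I=[0,KH)$ satisfies
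$$\beta(\varphi;I)^{2j^2}\le C_0H^{-1/2}+\sum_{Q\in\cQ_j(H)}\omega_{j,H}(Q)\cos\Big(2\pi\sum_tQ(t)\Delta^j\varphi(t)\Big).$$
\end{theorem}

The weights do not depend on $\varphi$. From this we deduce the bound for the major arcs.

\begin{theorem}\label{th:major}
Let $N$ be a power of $K$, and let $\ba$ be regular on $[1,N]$. For $0<\delta\le1$ we have
$$\meas\fM(\delta)\ll\delta^{1-2s_k}N^{-k}.$$
\end{theorem}

These two theorems are proved in Sections \ref{sec:diff} and \ref{sec:major}. We first check that the second one gives the main result.

\begin{proof}[Proof of \eqref{eq:main}]
By scaling we may take $\lambda=1$. Since $|S(\theta)|\le N$, it is enough to treat the exponent $p=2s_k$. Under the hypotheses of Theorem \ref{th:major},
$$\int_0^1|S(\theta)|^p\,d\theta=pN^p\int_0^1\delta^{p-1}\meas\fM(\delta)\,d\delta\ll N^{p-k}.$$
In general, apply Lemma \ref{le:split}, and cut each resulting interval according to the base $K$ expansion of its length. This partitions $[1,N]$ into intervals on which $\ba$ is regular, with $O(1)$ intervals of each length $K^u\le N$. Since $p>k$, Minkowski's inequality gives
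\[\|S\|_{L^p[0,1]}\ll\sum_{K^u\le N}K^{u(1-k/p)}\ll N^{1-k/p}.\qedhere\]
\end{proof}

\section{The differencing inequality}\label{sec:diff}

We shall apply Cauchy's inequality along the chains of a partially ordered set of tuples. Until the proof of Theorem \ref{th:diff}, we assume that $2\le j\le k-1$.

A \emph{frame} is a choice of $j+1$ children of $[0,KH)$, no two of them adjacent. From left to right we call them
$$I_1,\ I_*,\ I_2,\ \ldots,\ I_j.$$
Points in different members of a frame differ by more than $H$. Put $W_0=\lceil H^{(j-2)/(j-1)}\rceil$, and let $I_0=[u_0,u_0+W)$ be a subinterval of $I_*$ with $W_0\le W\le2W_0$. Then
\begin{equation}\label{eq:W}
W\le H,\qquad W^{j-1}\ll H^{j-2},\qquad W^\ell\ge H^{\ell-1}\quad(1\le\ell\le j-1).
\end{equation}
With $r=j(j-1)$, let
$$T:=I_1\times\cdots\times I_j\times I_0^{\,r}.$$
An element $\bx\in T$ has $j^2$ coordinates. For $1\le\ell\le j-1$, define
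$$P_\ell(\bx):=\sum_{i=1}^{j^2}(x_i-u_0)^\ell\quad\text{and}\quad R_\ell(\bx):=\sum_{i=j+1}^{j^2}(x_i-u_0)^\ell.$$
For $\bx,\by\in T$ and $0\le t<KH$, put
$$Q_{\bx,\by}(t):=\sum_{i=1}^{j^2}\big(B_j(y_i-t)-B_j(x_i-t)\big).$$
This function vanishes for $t>KH-1-j$, and it always satisfies the upper bound in \eqref{eq:mass}.

Write $\bx\prec\by$ if $P_\ell(\bx)=P_\ell(\by)$ for $1\le\ell\le j-1$ and $Q_{\bx,\by}\in\cQ_j(H)$. Since $Q_{\bx,\bx}=0$ and $Q_{\bx,\by}+Q_{\by,\mathbf{z}}=Q_{\bx,\mathbf{z}}$, this is a strict partial order. By \eqref{eq:newton},
\begin{equation}\label{eq:phase}
\sum_i\varphi(y_i)-\sum_i\varphi(x_i)=\sum_tQ_{\bx,\by}(t)\,\Delta^j\varphi(t)\qquad(\bx\prec\by).
\end{equation}
We say that $\bx$ and $\by$ lie in the same \emph{class} if
$$P_\ell(\bx)=P_\ell(\by)\quad\text{and}\quad\bigg\lfloor\frac{R_\ell(\bx)}{H^{\ell-1}}\bigg\rfloor=\bigg\lfloor\frac{R_\ell(\by)}{H^{\ell-1}}\bigg\rfloor\qquad(1\le\ell\le j-1).$$

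\begin{lemma}\label{le:compare}
There is a constant $C=C(k)$ with the following property. If $\bx$ and $\by$ lie in the same class and $\max_{i\le j}|y_i-x_i|>C$, then $\bx\prec\by$ or $\by\prec\bx$.
\end{lemma}

\begin{proof}
For $1\le i\le j$, let $d_i=y_i-x_i$. Let $\nu_i$ be the uniform probability measure on the integers $u$ with $\min(x_i,y_i)\le u<\max(x_i,y_i)$, or the point mass at $x_i$ if $d_i=0$. Then $\nu_i$ is supported in $I_i$, and every function $F$ satisfies
\begin{equation}\label{eq:mean}
F(y_i)-F(x_i)=d_i\int\Delta F\,d\nu_i.
\end{equation}
We use the rescaled variable $\xi(u)=(u-u_0)/H$.

\smallskip

\emph{The vector $(d_i)$.} Let $0\le\ell\le j-2$. Choose a polynomial $F$ of degree $\ell+1$ in $u-u_0$, with coefficients $O(1)$, such that $\Delta F(u)=(u-u_0)^\ell$. Then $\sum_{i\le j^2}(F(y_i)-F(x_i))=0$, because the $P$'s agree. The terms with $i>j$ contribute $O(H^\ell)$, by the condition on the $R$'s. Hence \eqref{eq:mean} gives
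\begin{equation}\label{eq:linear}
\sum_{i=1}^jd_i\int\xi^\ell\,d\nu_i=O(1)\qquad(0\le\ell\le j-2).
\end{equation}
The $(j-1)\times j$ matrix of this system has entries $O(1)$. Let $V_i$ be the minor obtained by deleting its $i$-th column. By multilinearity, $V_i$ is an average of Vandermonde determinants of increasing points with gaps at least $1$. So $1\le V_i\ll1$.

The vector $w_i=(-1)^{j-i}V_i$ lies in the kernel of the matrix. Put $\tau=d_j/V_j$, so that $|\tau|\le H$. The last coordinate of $(d_i-\tau w_i)$ is zero. Thus Cramer's rule and \eqref{eq:linear} give
\begin{equation}\label{eq:d}
d_i=\tau w_i+O(1)\qquad(1\le i\le j).
\end{equation}
After exchanging $\bx$ and $\by$ if necessary, we have $\tau\ge0$. By taking $C$ large, we may then assume that $\tau$ exceeds any given constant. In particular, $d_j>0$ and $(-1)^{j-1}d_1>0$. We show that $Q=Q_{\bx,\by}$ lies in $\cQ_j(H)$.

\smallskip

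\emph{The two outer ranges of $t$.} Note that $\Delta B_j=B_{j-1}$. If $t>\min I_j-H/2$, then only the $j$-th coordinate contributes to $Q(t)$, and
$$Q(t)=d_j\int B_{j-1}(u-t)\,d\nu_j(u)\ge0.$$
Next let $t<\max I_1+H/2$. Since the $P$'s agree, $Q(t)$ is unchanged when we subtract the polynomial $\binom{v-1}{j-1}$ from $B_j(v)$. The resulting function vanishes for $v\ge1$, so only the first coordinate contributes. We obtain
$$Q(t)=-d_1\int_{u\le t}\binom{u-t-1}{j-2}\,d\nu_1(u).$$
The binomial coefficient has sign $(-1)^j$, so again $Q(t)\ge0$.

\smallskip

\emph{The middle range of $t$.} Let $\max I_1+H/2\le t\le\min I_j-H/2$. We first check that the coordinates with $i>j$ contribute $O(H^{j-2})$ to $Q(t)$. If $t\ge u_0$, each of their terms is $O(W^{j-1})$, and \eqref{eq:W} applies. If $t<u_0$, then on $I_0$ the function $B_j(u-t)$ is a polynomial in $u-u_0$ whose $\ell$-th coefficient is $O(H^{j-1-\ell})$. Its constant term cancels, and $|R_\ell(\by)-R_\ell(\bx)|<H^{\ell-1}$ for $\ell\ge1$. This gives the same bound.

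For the other coordinates we use \eqref{eq:mean}, \eqref{eq:d} and
$$B_{j-1}(v)=\frac{v_+^{j-2}}{(j-2)!}+O(H^{j-3})\qquad(|v|\le KH).$$
Since $\tau\le H$, it follows that
$$Q(t)=\frac{\tau H^{j-2}}{(j-2)!}\sum_{i=1}^jw_i\int\big(\xi(u)-\xi(t)\big)_+^{j-2}\,d\nu_i(u)+O(H^{j-2}).$$
Expanding the determinant $D$ along its last row shows that the sum over $i$ equals
$$\int D\big(\xi(u_1),\ldots,\xi(u_j);\xi(t)\big)\,d\nu_1(u_1)\cdots d\nu_j(u_j).$$
Here the knots lie in $[-K,K]$ and have gaps at least $1$, and
$$\xi(u_1)+\tfrac12\le\xi(t)\le\xi(u_j)-\tfrac12.$$
These conditions define a compact set depending only on $j$ and $K$. On this set $D\gg1$, by \eqref{eq:spline}. Hence $Q(t)\ge H^{j-2}$ throughout the middle range, once $\tau$ is large enough.

The middle range contains $I_*$, which has $H$ elements. Thus $Q\ge0$ everywhere and $\sum_tQ(t)\ge H^{j-1}$, as required.
\end{proof}

\begin{lemma}\label{le:width}
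Every antichain in $T$ has $O(|T|H^{-1/2})$ elements.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, the number of classes is
$$\ll\prod_{\ell=1}^{j-1}\bigg(H^\ell\cdot\frac{W^\ell}{H^{\ell-1}}\bigg)=H^{j-1}W^{r/2}.$$
Consider the elements of an antichain that lie in one class. By Lemma \ref{le:compare}, there are $O(1)$ possibilities for $(x_1,\ldots,x_j)$. Each of these determines $R_1(\bx),\ldots,R_{j-1}(\bx)$, since the $P$'s are fixed. By \eqref{eq:VMVT} with $d=j-1$ and $\varepsilon=1/2$, there are then $O(W^{r/2+1/2})$ possibilities for the remaining coordinates. So the antichain has $O(H^{j-1}W^{r+1/2})$ elements. The lemma follows, because $|T|=H^jW^r$ and $W\le H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:diff}]
First let $j\ge2$. By Lemma \ref{le:width} and Dilworth's theorem, $T$ is a disjoint union of $O(|T|H^{-1/2})$ chains. After cutting the long ones, we have $G\ll|T|H^{-1/2}$ chains, each with at most $\lceil H^{1/2}\rceil$ elements. Let $\mathcal{P}$ be the set of pairs $\bx\prec\by$ that lie in a common chain. Then $|\mathcal{P}|\ll|T|H^{1/2}$.

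Cauchy's inequality over the chains, together with \eqref{eq:phase}, gives
\begin{align}
&|Z(\varphi;I_0)|^{2r}\prod_{i=1}^j|Z(\varphi;I_i)|^2=\frac1{|T|^2}\Big|\sum_{\bx\in T}e\Big(\sum_i\varphi(x_i)\Big)\Big|^2\notag\\
&\qquad\le\frac G{|T|}+\frac{2G}{|T|^2}\sum_{(\bx,\by)\in\mathcal{P}}\cos\Big(2\pi\sum_tQ_{\bx,\by}(t)\Delta^j\varphi(t)\Big).\label{eq:CS}
\end{align}
The first term on the right is $O(H^{-1/2})$. The cosines have total weight $O(1)$, and their weights do not depend on $\varphi$.

Now partition $I_*$ into intervals $I_0$ with lengths between $W_0$ and $2W_0$. This is possible because $W_0\le H$. By Jensen's inequality,
$$|Z(\varphi;I_*)|^{2r}\le\sum_{I_0}\frac{|I_0|}{H}\,|Z(\varphi;I_0)|^{2r}.$$
We average \eqref{eq:CS} over $I_0$ with these weights, and then sum over the $O(1)$ frames. This bounds
$$\sum_{\text{frames}}|Z(\varphi;I_*)|^{2r}\prod_{i=1}^j|Z(\varphi;I_i)|^2$$
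by an expression of the required form. Among any $2k$ children there are $k\ge j+1$ of which no two are adjacent. Hence one term of the last sum is at least $\beta(\varphi;I)^{2r+2j}=\beta(\varphi;I)^{2j^2}$.

For $j=1$, each child $I'$ satisfies
$$|Z(\varphi;I')|^2=\frac1H+\frac2{H^2}\sum_{\substack{x,y\in I'\\x<y}}\cos\Big(2\pi\sum_{x\le t<y}\Delta\varphi(t)\Big).$$
The indicator function of $[x,y)$ lies in $\cQ_1(H)$, so it suffices to sum this identity over the children.
\end{proof}

\section{Major arcs}\label{sec:major}

We now prove Theorem \ref{th:major}. We write $Z_\theta(J)$ and $\beta_\theta(J)$ for $Z(\varphi;J)$ and $\beta(\varphi;J)$ with $\varphi(n)=\theta a_n$.

\subsection{The case $k\ge3$}

Put $\kappa=2(k-1)^2+3$. Let $Y$ be the least power of $K$ with
\begin{equation}\label{eq:Y}
Y\ge C_1\delta^{-2\kappa-2},
\end{equation}
where $C_1=C_1(k)\ge16K$ is a large constant to be fixed below. If $N<2K\delta^{-2}Y$, then $N^k\ll\delta^{-k(2\kappa+4)}$. The theorem is then trivial, since $k(2\kappa+4)\le12k^3-1$. So we assume that $N\ge2K\delta^{-2}Y$.

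Let $\theta\in\fM(\delta)$. By Lemma \ref{le:broad}, some descendant of $[1,N]$ of length at least $\delta^2N$ has $k$ children on which $|Z_\theta|\ge\delta/2$. There are $O(\delta^{-2})$ possible collections of such children. Fix one collection, label it $J_0,\ldots,J_{k-1}$ as in Lemma \ref{le:order}, and put
$$\fE:=\{\theta\in[0,1]\;:\;|Z_\theta(J_j)|\ge\delta/2\text{ for }0\le j\le k-1\}.$$
The common length $L$ of the $J_j$ is a power of $K$, and
\begin{equation}\label{eq:L}
L\ge\delta^2N/K\ge2Y.
\end{equation}

\medskip

\emph{Step 1: sums over differences are large on $\fE$.} Let $\theta\in\fE$ and $1\le j\le k-1$. Among the descendants of $J_j$ of length $Y$, a proportion of at least $\delta/4$ satisfy $|Z_\theta|\ge\delta/4$. By Lemma \ref{le:broad}, each of these has a descendant of length at least $\delta^2Y/16$ on which $\beta_\theta\ge\delta/8$. The intervals so obtained are disjoint, and their total length is at least $\delta^3L/64$.

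Let $\cH$ be the set of powers $H$ of $K$ with $\delta^2Y/16\le KH\le Y$. For $H\in\cH$, let $\cN_j(H)$ be the set of left endpoints of the descendants of $J_j$ of length $KH$. Thus $|\cN_j(H)|=L/(KH)$. We have shown that
\begin{equation}\label{eq:beta-large}
\sum_{H\in\cH}\frac1{|\cN_j(H)|}\sum_{n\in\cN_j(H)}\beta_\theta\big([n,n+KH)\big)^{2j^2}\ge\frac{\delta^3}{64}\Big(\frac\delta8\Big)^{2j^2}\gg\delta^\kappa,
\end{equation}
with a constant independent of $C_1$. For $Q\in\cQ_j(H)$, put
$$U_{j,H,Q}(\theta):=\frac1{|\cN_j(H)|}\sum_{n\in\cN_j(H)}e\Big(\theta\sum_tQ(t)\Delta^ja_{n+t}\Big).$$
Apply Theorem \ref{th:diff} to each term of \eqref{eq:beta-large}, with $\varphi(t)=\theta a_{n+t}$. By \eqref{eq:Y},
$$\sum_{H\in\cH}C_0H^{-1/2}\ll(\delta^2Y)^{-1/2}\le C_1^{-1/2}\delta^\kappa.$$
So if $C_1$ is fixed large enough, then
\begin{equation}\label{eq:U-large}
\sum_{H\in\cH}\ \sum_{Q\in\cQ_j(H)}\omega_{j,H}(Q)\,|U_{j,H,Q}(\theta)|\gg\delta^\kappa\qquad(\theta\in\fE).
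\end{equation}
The weights in \eqref{eq:U-large} do not depend on $\theta$, and their sum is $\ll|\cH|\ll\delta^{-1}$.

Multiply \eqref{eq:U-large} over $1\le j\le k-1$, multiply by $|Z_\theta(J_0)|$, and use Minkowski's inequality in $L^2[0,1]$. This gives
\begin{equation}\label{eq:E}
\meas\fE\ll\delta^{-2-(2\kappa+2)(k-1)}\max\int_0^1\Big|Z_\theta(J_0)\prod_{j=1}^{k-1}U_{j,H_j,Q_j}(\theta)\Big|^2d\theta,
\end{equation}
where the maximum is over all $H_j\in\cH$ and $Q_j\in\cQ_j(H_j)$.

\medskip

\emph{Step 2: the frequencies are well separated.} Fix the $H_j$ and $Q_j$. For $j\ge1$, write $\cN_j=\cN_j(H_j)$ and
$$b_j(n):=\sum_tQ_j(t)\Delta^ja_{n+t}\qquad(n\in\cN_j).$$
Also put $H_0=1$, $\cN_0=J_0$ and $b_0(n)=a_n$. Each $b_j$ involves only terms of $\ba$ with indices in $J_j$. By \eqref{eq:m-upper} and \eqref{eq:mass},
\begin{equation}\label{eq:b-upper}
|b_j(n)|\ll Y^jm_j\qquad(1\le j\le k-1).
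\end{equation}
If $j\ge1$ and $n<n'=n+KH_j$ are consecutive elements of $\cN_j$, then
$$b_j(n')-b_j(n)=\sum_tQ_j(t)\sum_{0\le v<KH_j}\Delta^{j+1}a_{n+t+v}.$$
Here $Q_j\ge0$, and the differences on the right have one sign and modulus at least $m_{j+1}$. Hence $b_j$ is monotone on $\cN_j$, and \eqref{eq:mass} gives
\begin{equation}\label{eq:b-gap}
|b_j(n')-b_j(n)|\ge H_j^{\,j}\,m_{j+1}.
\end{equation}
Both statements also hold for $j=0$, by the definition of $m_1$.

We count the tuples $(n_0,\ldots,n_{k-1})\in\cN_0\times\cdots\times\cN_{k-1}$ for which $\sum_jb_j(n_j)$ lies in a given real interval of length $1$. By \eqref{eq:m-decay} and \eqref{eq:L}, we have $m_{\ell+1}\le m_\ell/Y$ for $1\le\ell\le k-1$. Together with $m_k\ge1$ and \eqref{eq:b-upper}, this yields
$$1+\sum_{\ell>j}|b_\ell(n_\ell)|\ll Y^{j+1}m_{j+1}\qquad(0\le j\le k-1).$$
So once $n_0,\ldots,n_{j-1}$ are chosen, $b_j(n_j)$ is confined to a real interval of length $O(Y^{j+1}m_{j+1})$. By \eqref{eq:b-gap}, there are then $O(Y^{j+1}H_j^{-j})$ choices for $n_j$.

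We have $|\cN_j|\gg L/H_j$ for all $j$, and $H_j\gg\delta^2Y$ for $j\ge1$. Lemma \ref{le:L2} therefore shows that the integral in \eqref{eq:E} is
\begin{equation}\label{eq:integral}
\ll\prod_{j=0}^{k-1}\frac{Y^{j+1}H_j^{1-j}}{L}\ll L^{-k}\,Y^{2k-1}\,\delta^{-(k-1)(k-2)}.
\end{equation}

\medskip

\emph{Step 3: collecting the exponents.} We combine \eqref{eq:L}, \eqref{eq:E} and \eqref{eq:integral} with $Y\ll\delta^{-2\kappa-2}$, and sum over the $O(\delta^{-2})$ collections $J_0,\ldots,J_{k-1}$. This gives $\meas\fM(\delta)\ll\delta^{-P}N^{-k}$, where
\begin{align*}
P&=4+2k+(k-1)(k-2)+(2\kappa+2)(3k-2)\\
&=12k^3-31k^2+51k-18.
\end{align*}
Since $P\le12k^3-1=2s_k-1$, the theorem follows for $k\ge3$.

\subsection{The case $k=2$}

Here only first differences are needed, and \eqref{eq:vdC} gives a better exponent. We prove that
\begin{equation}\label{eq:weak8}
\meas\fM(\delta)\ll\delta^{-8}N^{-2}.
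\end{equation}
We may assume that $N>\delta^{-2}$. Let $\theta\in\fM(\delta)$. By Lemma \ref{le:broad}, there is a depth $\rho$ with $\gamma:=K^{\rho/2}\delta\le1$, and a descendant of that depth having two children on which $|Z_\theta|\ge\gamma/2$. For each $\rho$ there are $O(K^\rho)$ possible pairs of children, and their length is $L=NK^{-\rho-1}$.

Fix such a pair, and let $\fE$ be the set of $\theta\in[0,1]$ for which $|Z_\theta|\ge\gamma/2$ on both intervals. We claim that
\begin{equation}\label{eq:pair}
\meas\fE\ll\gamma^{-8}L^{-2}.
\end{equation}
Put $H=\lceil16\gamma^{-2}\rceil$. If $L<H$, the claim is trivial. Otherwise, label the pair $J_0,J_1$ as in Lemma \ref{le:order}, and put
$$U_h(\theta):=\frac1L\sum_{n,\,n+h\in J_1}e\big(\theta(a_{n+h}-a_n)\big)\qquad(1\le h<H).$$
By \eqref{eq:vdC}, we have $H^{-1}\sum_h|U_h(\theta)|\ge\gamma^2/32$ on $\fE$. Hence
\begin{equation}\label{eq:E2}
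\gamma^6\meas\fE\ll\max_{1\le h<H}\int_0^1|Z_\theta(J_0)U_h(\theta)|^2\,d\theta.
\end{equation}

The frequencies in the integrand are $a_{n_0}+(a_{n_1+h}-a_{n_1})$, with $n_0\in J_0$ and $n_1,n_1+h\in J_1$. The first term is monotone, with steps of size at least $m_1\ge1$. The second has modulus at most $hm_1$, and it increases with steps of size at least $1$. Thus a real interval of length $1$ contains $O(H)$ of the frequencies, counted with multiplicity. By Lemma \ref{le:L2}, the integral in \eqref{eq:E2} is $O(HL^{-2})$. This proves \eqref{eq:pair}.

Summing \eqref{eq:pair} over all pairs and all depths, we obtain
$$\meas\fM(\delta)\ll\sum_{\rho\ge0}K^\rho\cdot K^{-4\rho}\delta^{-8}\cdot K^{2\rho}N^{-2}\ll\delta^{-8}N^{-2}.$$
This is \eqref{eq:weak8}. As $8<2s_2-1$, the proof of Theorem \ref{th:major} is complete. \qed

\end{document}
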